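\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\renewcommand{\Pr}{\mathrm{Pr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Exact Threshold for Adaptive Confidence Sets in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honest $L^2$-confidence sets for a probability density of smoothness $r$ can adapt to a smoothness $s>2r$ only after a neighbourhood of the smoother class has been deleted from the model. The least width of this neighbourhood, so far known up to constants, is determined exactly. The resulting condition is necessary and sufficient, at all significance levels and for all $r>0$, with no boundedness assumption on the density. The optimal radius is also found, including its constant: it jumps at the threshold, and a smaller separation is worth no more than none. Without separation, a single ball attains the exact optimal radius over a continuous scale of Sobolev classes. The proofs rest on a central limit theorem for weighted $U$-statistics and on a version of Pinsker's lower bound that holds in probability.
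\end{abstract}

\section{Introduction}

An adaptive estimator converges as fast as the unknown smoothness of its target permits, but a confidence set that is valid over a large model usually cannot shrink at the same speed \cite{L89,JL03,CL06,RV06}. One remedy, due to Hoffmann and Nickl \cite{HN11} for confidence bands and to Bull and Nickl \cite{BN13} for $L^2$-balls, is to delete from the model those rough functions that lie too close to smooth ones. Nothing is guaranteed about a deleted function, so one wants to know how little can be deleted.

In this article we answer that question exactly for $L^2$-loss in density estimation on $[0,1]$. We also find the exact size of the best confidence sets on either side of the threshold.

Consider first two fixed classes. Let $X_1,\dots,X_n$ be i.i.d.\ with density $f$, and let $\Sigma(t)=\Sigma(t,B)$ be the Sobolev-type ball of densities of smoothness $t$ and radius $B$ used in \cite{BN13}; the definition is recalled in Section \ref{setting}. For $C\subset L^2$ write $|C|$ for the infimum of the radii of the balls containing $C$, and $\|f-C\|_2$ for the distance from $f$ to $C$. Given $s>r$ and $\rho_n\ge0$, put
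$$\tilde\Sigma(r,\rho_n)=\{f\in\Sigma(r):\|f-\Sigma(s)\|_2\ge\rho_n\},\qquad \mathcal P_n=\Sigma(s)\cup\tilde\Sigma(r,\rho_n).$$
As in \cite{BN13}, a random set $C_n$ is honest and adaptive for $\mathcal P_n$ if
$$\liminf_n\inf_{f\in\mathcal P_n}\Pr_f\{f\in C_n\}\ge1-\alpha$$
and, for some constant $M$ and every $n$,
$$\sup_{f\in\Sigma(s)}\Pr_f\{|C_n|>Mn^{-s/(2s+1)}\}\le\alpha',\qquad
\sup_{f\in\tilde\Sigma(r,\rho_n)}\Pr_f\{|C_n|>Mn^{-r/(2r+1)}\}\le\alpha'.$$
Theorem 1 in \cite{BN13} treats $r>1/2$. It shows that such sets always exist if $s\le2r$. If $s>2r$, they exist when $\rho_nn^{r/(2r+1/2)}$ is large enough, and they fail to exist, at small levels $\alpha,\alpha'$, when this quantity tends to zero along a subsequence.

To close the gap, let $\Phi$ be the standard normal distribution function and put
$$z_\alpha=\Phi^{-1}(1-\alpha),\qquad z=z_\alpha+z_{\alpha'},\qquad \kappa(s)=\max_{g\in\Sigma(s)}\|g\|_2.$$
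Note that $z>0$ if and only if $\alpha+\alpha'<1$. For $x>0$ define
\begin{equation}\label{rho}
\varrho_n(r,x)^2=\max\Big\{\sum_{l\in\mathbb Z}a_l:\ 0\le a_l\le B^22^{-2lr},\ \ \sum_{l\in\mathbb Z}2^{-l}a_l^2\le\frac{2x^2}{n^2}\Big\}.
\end{equation}
This problem is solved in Section \ref{extremal}, where we see that
\begin{equation}\label{periodic}
\varrho_n(r,x)=B^{1/(4r+1)}(x/n)^{r/(2r+1/2)}\,\omega_r\big(\log_2(nB^2/x)\big)
\end{equation}
for a continuous positive function $\omega_r$ of period $2r+1/2$. The periodic factor reflects the dyadic definition of the norm.

\begin{theorem}\label{fix}
Let $0<\alpha,\alpha'<1$ and $s>r>0$, and let $B$ exceed the Sobolev norm $\|1\|_{s,2}$ of the uniform density.
\newline
A) If $s\le2r$ or $\alpha+\alpha'\ge1$, an honest and adaptive confidence set for $\mathcal P_n$ exists for every sequence $\rho_n\ge0$.
\newline
B) If $s>2r$ and $\alpha+\alpha'<1$, an honest and adaptive confidence set for $\mathcal P_n$ exists if and only if
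$$\liminf_n\frac{\rho_n}{\varrho_n(r,z\kappa(s))}\ge1.$$
\end{theorem}

No choice of the parameters is left undecided. The range $r\le1/2$, in which $\Sigma(r)$ contains unbounded densities, is included. In (\ref{rho}), $a_l$ stands for the energy of a perturbation at resolution level $l$. The first constraint keeps the perturbation in the Sobolev ball. The second says that, if the perturbation is suitably spread out and added to a density $g$, it has signal-to-noise ratio at most $x/\|g\|_2$. The threshold is therefore governed by the $L^2$-norm of the density, whereas the variance bounds in \cite{BN13} use its supremum norm.

The existence of adaptive sets for $s\le2r$, and the order of the optimal radius without separation, go back to \cite{JL03,CL06,RV06}; see Section 8.3 in \cite{GN16} for a textbook account. The approach of \cite{BN13} has since been extended to $L^p$-loss \cite{C13}, to binary regression \cite{MS18,AL26} and to locally private data \cite{KR26}, and the underlying composite testing problem is studied in \cite{C15,G19}. These results determine rates and leave constants open. The most recent lower bound for the separation that we know of, in \cite{AL26}, concerns its order and requires $2\alpha+\alpha'<1$. Under self-similarity, \cite{NS16} obtains exact coverage, but not the exact radius. Exact constants are classical for testing a \emph{simple} hypothesis, by work of Ermakov and Ingster \cite{E94,IS03}, and for estimation, by work of Pinsker and Efromovich \cite{P80,EP82}. The extremal problems and least favourable priors used below are modelled on theirs. What has to be added is the treatment of an infinite-dimensional null hypothesis of possibly unbounded densities, and a lower bound that applies to the radius of a confidence set and combines both kinds of prior.

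Theorem \ref{fix} follows from more precise statements. Theorem \ref{full} gives the exact optimal radius of confidence sets that are honest over all of $\Sigma(r)$, attained by one ball simultaneously over a continuous scale of subclasses. Theorem \ref{sep} localises the threshold, replacing $\kappa(s)$ by $\|f\|_2$, and yields the exact radius on both sides of it. Theorem \ref{cont} concerns the iterated separation by which \cite{BN13} adapt to a window $[r,R]$ with $R>2r$. There we find the least admissible value of each separation constant, although for $R>4r$ we do not determine which combinations of these constants are admissible.

Section \ref{setting} fixes the setting, Section \ref{results} contains these statements, and all proofs are in Section \ref{proofs}.

\section{The Setting}\label{setting}

\subsection{Wavelets and Sobolev-Besov Spaces}

Fix a Cohen-Daubechies-Vial basis \cite{CDV93} $\{\psi_{lk}:l\ge J_0\}$ of $L^2=L^2([0,1])$, of regularity $S>1$ exceeding all smoothness indices considered. The level $J_0\ge0$ consists of finitely many scaling functions, whose span contains the constants. Each level $l>J_0$ consists of $2^l$ wavelets, $0\le k<2^l$. All basis functions are continuous, and $\psi_{lk}$ is bounded by $C2^{l/2}$ and supported within distance $C2^{-l}$ of $x_{lk}=k2^{-l}$. Let $Q_l$ be the orthogonal projection onto level $l$, with kernel $Q_l(x,y)=\sum_k\psi_{lk}(x)\psi_{lk}(y)$, and put
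$$K_j=\sum_{l\le j}Q_l,\qquad a_l(f)=\|Q_lf\|_2^2,\qquad \tau_j(f)=\sum_{l>j}a_l(f).$$
The Sobolev-type (more precisely, $B^t_{2\infty}$) norms and balls are
$$\|f\|_{t,2}=\sup_{l\ge J_0}2^{lt}\|Q_lf\|_2,\qquad \Sigma(t,b)=\Big\{f\ge0:\int_0^1f=1,\ \|f\|_{t,2}\le b\Big\}.$$
Each $\Sigma(t,b)$ is compact in $L^2$, and it is empty if $b<\|1\|_{t,2}=2^{J_0t}$. Write $\kappa(t,b)$ for the largest $L^2$-norm of its elements. We omit $b$ when $b=B$, and we always assume $B>2^{J_0r}$.

The letter $C$ denotes constants that may depend on fixed parameters, but not on $n$ or $f$. The relation $\simeq$ means equality up to such constants.

\subsection{Two Extremal Problems}\label{extremal}

Given $x>0$, choose $\lambda>0$ so that $a_l^*=\min(\lambda2^l,B^22^{-2lr})$, $l\in\mathbb Z$, satisfies $\sum_l2^{-l}(a_l^*)^2=2x^2/n^2$. Put
\begin{equation}\label{weights}
w_l=\frac{a_l^*}{\lambda2^l},\qquad \sigma^2=\frac2{n^2}\sum_{l\in\mathbb Z}w_l^22^l,\qquad\text{so that}\qquad\sum_lw_la_l^*=x\sigma.
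\end{equation}
We have $w_l\le1$, with equality unless $a_l^*=B^22^{-2lr}$. Every sequence with $0\le a_l\le B^22^{-2lr}$ therefore satisfies $\sum_l(1-w_l)(a_l^*-a_l)\ge0$, that is,
\begin{equation}\label{dual}
\sum_lw_la_l\ge x\sigma+\sum_la_l-\sum_la_l^*.
\end{equation}
Under the second constraint in (\ref{rho}), the left side is at most $x\sigma$, by the Cauchy-Schwarz inequality. Hence $\varrho_n(r,x)^2=\sum_la_l^*$.

Throughout, $J$ and $L$ are integers with
$$2^J\simeq n^{1/(2r+1/2)},\qquad 2^L\simeq2^J/\log n,$$
and $\varrho_n=\varrho_n(r,1)$. For $x$ in a compact subset of $(0,\infty)$, summing geometric series gives
\begin{equation}\label{orders}
w_l\simeq\min\big(1,2^{(J-l)(2r+1)}\big),\qquad \varrho_n(r,x)^2\simeq\sigma\simeq2^{-2rJ}\simeq2^{J/2}/n.
\end{equation}
The function $x\mapsto\varrho_n(r,x)^2$ is concave. Shifting $l$ by one shows that it is multiplied by $2^{2r}$ when $x$ is multiplied by $2^{2r+1/2}$. Together with homogeneity in $(B^2,x/n)$ this proves (\ref{periodic}). Comparing slopes, we also obtain, for $x\le y$ in a compact subset of $(0,\infty)$,
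\begin{equation}\label{lip}
\varrho_n(r,y)/\varrho_n(r,x)-1\simeq y-x.
\end{equation}

The second extremal problem is Pinsker's. With $v_l=2^l/n$, the least value of $(1-\mu)^2a+\mu^2v_l$ over $\mu$ is $av_l/(a+v_l)$. Maximising over $a\le b^22^{-2lt}$ and summing over $l$ leads to
\begin{equation}\label{pi}
\pi_n(t,b)^2=\sum_{l\in\mathbb Z}\big(b^{-2}2^{2lt}+n2^{-l}\big)^{-1}\simeq b^{2/(2t+1)}n^{-2t/(2t+1)}.
\end{equation}
Again we omit $b$ when $b=B$.

\subsection{Adaptive Estimation in $L^2$}

Unbiased estimators of $Q_lf$ and $a_l(f)$ are
$$Y_l=\frac1n\sum_{i=1}^nQ_l(X_i,\cdot),\qquad\hat a_l=\frac1{n(n-1)}\sum_{i\ne i'}Q_l(X_i,X_{i'}).$$
In the spirit of \cite{BD98,CL06} we use a blockwise shrinkage estimator, and estimate its loss from the same sample. With $\hat a_l^+=\max(\hat a_l,0)$, put
$$\hat f_j=\sum_{l\le j}\frac{\hat a_l^+}{\hat a_l^++v_l}Y_l,\qquad\hat{\mathcal R}_j=\sum_{l\le j}\frac{\hat a_l^+v_l}{\hat a_l^++v_l}.$$

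\begin{proposition}\label{est}
Let $j=j_n\to\infty$ with $j_n=O(\log n)$, and let $\Delta_j=C(\log n)^{1/4}2^{j/2}/n$ with $C$ large enough. There is a sequence $\epsilon_n\to0$ such that, with probability tending to one uniformly in $f\in\Sigma(r)$,
$$\|\hat f_j-K_jf\|_2^2\le(1+\epsilon_n)\hat{\mathcal R}_j+\Delta_j$$
and $\hat{\mathcal R}_j\le(1+\epsilon_n)\pi_n(t,b)^2+\Delta_j$ for all $t,b$ with $f\in\Sigma(t,b)$.
\end{proposition}

We use this in two ways. For $j=L$ we have $\Delta_L=o(\varrho_n^2)$. For fixed $t\ge r$ and $2^j\simeq n^{1/(2t+1)}\log n$, both $\Delta_j$ and $\sup_{f\in\Sigma(t)}\tau_j(f)$ are $o(\pi_n(t)^2)$. There is thus a ball $\mathcal B_n(t)$, centred at $\hat f_j$, with
\begin{equation}\label{ball}
|\mathcal B_n(t)|=(1+o(1))\pi_n(t)\ \text{ nonrandom},\qquad\inf_{f\in\Sigma(t)}\Pr_f\{f\in\mathcal B_n(t)\}\to1.
\end{equation}

\section{Exact Confidence Statements for Sobolev Classes}\label{results}

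\subsection{Honesty and Radius}

From now on $\alpha+\alpha'<1$, except in the proof of Theorem \ref{fix}A. We assume that coverage events and $|C_n|$ are measurable, and that a bounded $C_n$ lies in a ball of radius $|C_n|+1/n$ with measurable centre.

\begin{definition}
Let $\mathcal Q_n$ be sets of densities. A confidence set $C_n$ is honest over $\mathcal Q_n$ if $\liminf_n\inf_{f\in\mathcal Q_n}\Pr_f\{f\in C_n\}\ge1-\alpha$. It has radius $\delta_n$ on $\mathcal Q_n$ if $\sup_{f\in\mathcal Q_n}\Pr_f\{|C_n|>\delta_n\}\le\alpha'$ for all large $n$.
\end{definition}

Requiring the last inequality for every $n$ makes no difference, since finitely many $C_n$ can be replaced by single points. All lower bounds below also hold along subsequences, with the same proofs.

\subsection{The Case of No Separation}

\begin{theorem}\label{full}
A) There are a ball $C_n=C(X_1,\dots,X_n,r,B,\alpha,\alpha')$, honest over $\Sigma(r)$, and a sequence $\epsilon_n\to0$ such that, for all large $n$, all $t\in[r,S)$, $b\le B$ and $f\in\Sigma(t,b)$,
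$$\Pr_f\Big\{|C_n|^2>(1+\epsilon_n)\big(\pi_n(t,b)^2+\varrho_n(r,z\|f\|_2)^2\big)\Big\}\le\alpha'.$$
B) Let $t\in[r,S)$ and $2^{J_0t}<b\le B$. If $C_n$ is honest over $\Sigma(r)$ and has radius $\delta_n$ on $\Sigma(t,b)$, then
$$\liminf_n\frac{\delta_n^2}{\pi_n(t,b)^2+\varrho_n(r,z\kappa(t,b))^2}\ge1.$$
\end{theorem}

The optimal squared radius is therefore the sum of an estimation term and a testing term, each with constant one. For $t<2r$ the first dominates, so honesty over the larger class costs nothing, even in the constant. For $t>2r$ the second dominates, and at $t=2r$ both contribute.

\subsection{The Case of Two Separated Classes}

\begin{theorem}\label{sep}
Let $s>2r$ and $B>2^{J_0s}$.
\newline
A) For any $\eta_n\to0$ there is a ball $C_n$ that is honest over
$$\Sigma(s)\cup\big\{f\in\Sigma(r):\|f-\Sigma(s)\|_2\ge(1-\eta_n)\varrho_n(r,z\|f\|_2)\big\},$$
has radius $(1+o(1))\pi_n(s)$ on $\Sigma(s)$, and always satisfies $|C_n|\le(1+o(1))\pi_n(r)$.
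\newline
B) Let $g_0\in\Sigma(s)$ and $\eta>0$. If $C_n$ has radius $\delta_n$ on $\Sigma(s)$ and is honest over
$$\big\{f\in\Sigma(r):\|f-g_0\|_2\le\eta,\ \|f-\Sigma(s)\|_2\ge(1-\eta)\varrho_n(r,z\|f\|_2)\big\},$$
then $\liminf_n\delta_n/\varrho_n(r,z\|g_0\|_2)\ge1$.
\end{theorem}

The separation in Part A varies with $f$, and near the uniform density it is smaller than in Theorem \ref{fix}. By Part B it cannot be reduced by a constant factor in a neighbourhood of any point of $\Sigma(s)$. For a separation that does not depend on $f$ we obtain a dichotomy.

\begin{corollary}\label{jump}
Let $s>2r$, $B>2^{J_0s}$ and $\rho_n^*=\varrho_n(r,z\kappa(s))$. The least radius on $\Sigma(s)$ of a confidence set that is honest over $\mathcal P_n$ is asymptotically equivalent to
\newline
i) $\pi_n(s)$, if $\liminf_n\rho_n/\rho_n^*\ge1$;
\newline
ii) $\rho_n^*$, if $\limsup_n\rho_n/\rho_n^*<1$.
\end{corollary}

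The value in ii) is the same as for $\rho_n=0$, and exceeds the value in i) by a power of $n$. At the borderline $s=2r$ the two values have the same order. There Theorem \ref{full} gives the exact radius without separation, but we do not determine by how much separation can improve its constant.

\subsection{The Case of General $R$}

Let $R>2r$ and $B>2^{J_0R}$. Put $s_m=2^{m-1}r$, and define $N\ge2$ by $s_N<R\le2s_N$. For positive $u_1,\dots,u_{N-1}$ consider the dyadic model of \cite{BN13,AL26}, with each separation written in terms of $\varrho_n$:
$$\mathcal P_n(u)=\Sigma(s_N)\cup\bigcup_{m<N}\Big\{f\in\Sigma(s_m):\|f-\Sigma(s_{m+1})\|_2\ge\varrho_n\big(s_m,u_m\kappa(s_{m+1})\big)\Big\}.$$
Say that $C_n$ adapts to $[r,R]$ if, for some $M$, it has radius $Mn^{-t/(2t+1)}$ on $\Sigma(t)\cap\mathcal P_n(u)$, uniformly in $t\in[r,R]$.

\begin{theorem}\label{cont}
A confidence set that is honest over $\mathcal P_n(u)$ and adapts to $[r,R]$ exists
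\newline
A) if $\sum_{m<N}\Phi(z_\alpha-u_m)<\alpha'$, and
\newline
B) only if $\max_{m<N}\Phi(z_\alpha-u_m)\le\alpha'$.
\end{theorem}

For $R\le4r$ we have $N=2$, and the threshold is $u_1=z$. For every $N$, the infimum of the admissible values of each $u_m$ is $z$.

\section{Proofs}\label{proofs}

\subsection{Some Kernel Bounds and a Central Limit Theorem}

Localisation of the wavelets and interpolation give, for $2\le q\le\infty$,
\begin{equation}\label{kernel}
|Q_l(x,y)|\le C2^l1\{|x-y|\le C2^{-l}\},\qquad\|Q_lh\|_q\le C2^{l(1/2-1/q)}\|Q_lh\|_2.
\end{equation}
Fix $p>2$ with $1/2-1/p<r$. By (\ref{kernel}), $\Sigma(r)$ is bounded in $L^p$. H\"older's inequality then gives
\begin{equation}\label{holder}
\int(Q_lh)^2f\le C2^{l/p}\|Q_lh\|_2^2,\qquad f\in\Sigma(r).
\end{equation}
This replaces a bound on $\|f\|_\infty$. Moreover, as $l\to\infty$,
\begin{equation}\label{riemann}
2^{-l}\int Q_l(x,x)h(x)\,dx\to\int h\qquad\text{uniformly on compact subsets of }L^1.
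\end{equation}
Indeed, for continuous $h$ the left side is $2^{-l}\sum_kh(x_{lk})+o(1)$, and the functions $2^{-l}Q_l(x,x)$ are uniformly bounded.

We use de Jong's theorem (Proposition 3.2 in \cite{dJ87}) in the following form. Let $\bar H$ be a symmetric kernel with $E\bar H(x,X_1)=0$ for all $x$, where $\bar H$ and the law of the $X_i$ may depend on $n$. Write $H_{ii'}=\bar H(X_i,X_{i'})$. If
\begin{equation}\label{dejong}
n^{-2}EH_{12}^4+n^{-1}EH_{12}^2H_{13}^2+|EH_{12}H_{23}H_{34}H_{41}|=o\big((EH_{12}^2)^2\big),
\end{equation}
then $\sum_{i<i'}H_{ii'}$, divided by its standard deviation, converges in law to $N(0,1)$.

\begin{lemma}\label{clt}
Let $0\le w_l\le C\min(1,2^{(J-l)(2r+1)})$ for $l>L$, and suppose $W=\sum_{l>L}w_l^22^l\ge2^J/C$. Uniformly in such weights and in $f\in\Sigma(r)$, the distribution function of
$$\frac{n}{\|f\|_2\sqrt{2W}}\sum_{l>L}w_l\big(\hat a_l-a_l(f)\big)$$
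converges uniformly to $\Phi$.
\end{lemma}

\begin{proof}
It suffices to consider arbitrary sequences of weights and densities. Put $H=\sum_{l>L}w_lQ_l$ and $h=\sum_{l>L}w_lQ_lf$. The kernel $H(x,y)$ vanishes for $|x-y|>C2^{-L}$, and
\begin{equation}\label{Hbd}
\|H\|_\infty\le C2^J,\qquad\int H(x,y)^2dy=\sum_{l>L}w_l^2Q_l(x,x)\le CW\le C2^J.
\end{equation}
With $\bar H(x,y)=H(x,y)-h(x)-h(y)+Eh(X_1)$, Hoeffding's decomposition reads
$$\sum_{l>L}w_l\big(\hat a_l-a_l(f)\big)=\frac2n\sum_i\big(h(X_i)-Eh(X_1)\big)+\frac2{n(n-1)}\sum_{i<i'}H_{ii'}.$$
By (\ref{holder}), (\ref{orders}) and $p>2$,
$$Eh(X_1)^2\le C\Big(\sum_{l>L}w_l2^{l/(2p)-lr}\Big)^2\le(\log n)^C2^{J/p-2rJ}=o(2^J/n).$$
So the linear term has variance $o(W/n^2)$, and $EH_{12}^2=EH(X_1,X_2)^2+o(W)$.

By (\ref{Hbd}) and Schur's test, the quadratic forms $\phi\mapsto W^{-1}\iint H(x,y)^2\phi(x)\phi(y)\,dx\,dy$ are uniformly bounded on $L^2$. For continuous $\phi$ they converge to $\int\phi^2$, by the support property of $H$, (\ref{Hbd}) and (\ref{riemann}). They therefore do so uniformly on the compact set $\Sigma(r)$, and
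$$EH_{12}^2=(1+o(1))\|f\|_2^2W\simeq2^J.$$

It remains to check (\ref{dejong}). First, $EH_{12}^4\le C2^{3J}$, and $2^J/n^2\to0$ by (\ref{orders}). Second,
$$E\bar H(x,X_1)^2\le2\|H\|_\infty\|H(x,\cdot)\|_2\|f\|_2+2Eh(X_1)^2\le C2^{3J/2},$$
so $EH_{12}^2H_{13}^2\le C2^{5J/2}$, and $2^{J/2}/n\to0$. Third, let $\mathcal H$ be the operator on $L^2(f\,dx)$ with kernel $\bar H$. The last expectation in (\ref{dejong}) is $\mathrm{tr}\,\mathcal H^4\le\|\mathcal H\|^2EH_{12}^2$. By (\ref{holder}) and duality, the kernel $Q_l$ defines an operator of norm at most $C2^{l/p}$ on $L^2(f\,dx)$. Since $\mathcal H$ is the compression of the operator with kernel $H$ to centred functions, $\|\mathcal H\|\le C\sum_lw_l2^{l/p}\le C2^{J/p}=o(2^{J/2})$. Thus (\ref{dejong}) holds.
\end{proof}

\subsection{Proof of Proposition \ref{est}}

\begin{proof}
Write $\theta_l=Q_lf$, $\xi_l=Y_l-\theta_l$, $a_l=a_l(f)$ and $\xi_{li}=Q_l(X_i,\cdot)-\theta_l$, and put
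$$U_l=\frac1{n(n-1)}\sum_{i\ne i'}\langle\xi_{li},\xi_{li'}\rangle,\qquad G_l=\frac1{n^2}\sum_i\|\xi_{li}\|_2^2.$$
Then $\hat a_l=a_l+2\langle\xi_l,\theta_l\rangle+U_l$ and $\|\xi_l\|_2^2=(1-1/n)U_l+G_l$. From (\ref{kernel}), (\ref{holder}) and $\iint_{|x-y|\le\delta}f(x)f(y)\,dx\,dy\le2\delta\|f\|_2^2$ we get
$$EU_l^2\le\frac{C2^l}{n^2},\qquad E\langle\xi_l,\theta_l\rangle^2\le\frac{C2^{l/2}a_l}n,\qquad G_l\le Cv_l,\qquad\mathrm{Var}(G_l)\le\frac{Cv_l^2}n.$$
Fix $\epsilon\in(0,1/2)$. By (\ref{riemann}), $EG_l\le(1+\epsilon/2)v_l$ for $l\ge l_0(\epsilon)$. Put $e_l=(\log n)^{1/4}2^{(j+l)/4}/n$. For large $n$ we have $G_l\le e_l$ for all $l<l_0(\epsilon)$. By the inequalities of Markov and Chebyshev, the bounds
$$|U_l|\le e_l,\qquad\langle\xi_l,\theta_l\rangle^2\le\epsilon a_le_l,\qquad G_l\le(1+\epsilon)v_l+e_l$$
then hold for all $l\le j$, outside an event of probability at most $C\epsilon^{-1}(\log n)^{-1/4}+Cj/(\epsilon^2n)$.

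These bounds imply $|\hat a_l^+-a_l|\le\epsilon a_l+2e_l$. For $\mu\in[0,1]$ they also give $2\mu(1-\mu)|\langle\xi_l,\theta_l\rangle|\le\epsilon(1-\mu)^2a_l+e_l$, and hence
$$\|\mu Y_l-\theta_l\|_2^2\le(1+\epsilon)\big[(1-\mu)^2a_l+\mu^2v_l\big]+3e_l\le\frac{1+\epsilon}{1-\epsilon}\big[(1-\mu)^2\hat a_l^++\mu^2v_l\big]+Ce_l.$$
For $\mu=\hat a_l^+/(\hat a_l^++v_l)$ the last bracket equals $\hat a_l^+v_l/(\hat a_l^++v_l)$. This is at most $(1+\epsilon)a_lv_l/(a_l+v_l)+2e_l$, because $a\mapsto av_l/(a+v_l)$ is increasing, concave, $1$-Lipschitz and zero at zero. Sum over $l\le j$, note that $\sum_{l\le j}e_l\le C(\log n)^{1/4}2^{j/2}/n$, and let $\epsilon\to0$ slowly.
\end{proof}

\subsection{A Sharp Test for Composite Smoothness Hypotheses}

As in \cite{C15}, we treat high and low frequencies separately. Only the high frequencies affect the constant.

\begin{proposition}\label{tail}
Let $u>0$. There is a statistic $Z_n$ such that, uniformly in $c\in\mathbb R$, $\eta\ge0$ and $f\in\Sigma(r)$,
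\newline
i) $\Pr_f\{Z_n>c\}\le1-\Phi(c-C\eta)+o(1)$ if $\tau_L(f)\le\eta\varrho_n^2$;
\newline
ii) $\Pr_f\{Z_n\le c\}\le\Phi(c-u+C\eta)+o(1)$ if $\tau_L(f)\ge(1-\eta)\varrho_n(r,u\|f\|_2)^2$.
\end{proposition}

\begin{proof}
Use $\lfloor n/\log n\rfloor$ observations to form an estimator $\hat\kappa\in[1,\kappa(r)]$ of $\|f\|_2$ that is consistent uniformly over $\Sigma(r)$, for instance the truncated norm of the estimator in Proposition \ref{est}. Take $w_l$ and $\sigma$ from (\ref{weights}) with $x=u\hat\kappa$, compute the $\hat a_l$ from the remaining $(1-o(1))n$ observations, and put
$$Z_n=\frac1{\hat\kappa\sigma}\sum_{l>L}w_l\hat a_l.$$
The levels $l\le L$ contribute a fraction $O(1/\log n)$ of $\sigma^2$. By Lemma \ref{clt}, applied conditionally on $\hat\kappa$, the variable $Z_n-m_n$ is uniformly asymptotically standard normal, where $m_n=\sum_{l>L}w_la_l(f)/(\hat\kappa\sigma)$. In case i), $m_n\le C\eta$ by (\ref{orders}). In case ii), apply (\ref{dual}) to the sequence $a_l(f)1\{l>L\}$ and use (\ref{orders}) and (\ref{lip}). This gives $m_n\ge u-C\eta-C|\hat\kappa-\|f\|_2|$.
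\end{proof}

For $s\ge2r$ and $\Delta_L/\varrho_n^2\le\gamma\le1$, define
\begin{equation}\label{psi}
V_n=\hat{\mathcal R}_L+\|\hat f_L-\Sigma(s)\|_2^2,\qquad\Psi_n=1\{Z_n>c\ \text{ or }\ V_n>\gamma\varrho_n^2\}.
\end{equation}

\begin{proposition}\label{test}
The following hold uniformly in $c,\gamma,t$ and $f$.
\newline
i) If $f\in\Sigma(t)$ with $t\ge s$, then $\Pr_f\{Z_n>c\}\le1-\Phi(c)+o(1)$, and $V_n\le C(\pi_n(t)^2+\Delta_L)$ with probability $1-o(1)$.
\newline
ii) If $f\in\Sigma(r)$ and $\|f-\Sigma(s)\|_2\ge(1-\gamma)\varrho_n(r,u\|f\|_2)$, then
$$\Pr_f\{\Psi_n=0\}\le\Phi(c-u+C\sqrt\gamma)+o(1).$$
\end{proposition}

\begin{proof}
i) Here $\tau_L(f)\le C2^{-4rL}=o(\Delta_L)$ and $V_n\le\hat{\mathcal R}_L+\|\hat f_L-f\|_2^2$. Apply Propositions \ref{tail}i) and \ref{est}.

ii) On the event of Proposition \ref{est} we have $\|K_Lf-\Sigma(s)\|_2^2\le3V_n+2\Delta_L$ for large $n$. If $\|K_Lf-\Sigma(s)\|_2^2>5\gamma\varrho_n^2$, then $\Psi_n=1$ on this event. Otherwise the triangle inequality gives $\tau_L(f)\ge(1-C\sqrt\gamma)\varrho_n(r,u\|f\|_2)^2$, and Proposition \ref{tail}ii) applies.
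\end{proof}

To pass from a constant separation to the one in ii), note that, uniformly in $f\in\Sigma(r)$,
\begin{equation}\label{local}
\|f-\Sigma(s)\|_2\ge(1-o(1))\varrho_n(r,u\kappa(s))\ \Longrightarrow\ \|f-\Sigma(s)\|_2\ge(1-o(1))\varrho_n(r,u\|f\|_2).
\end{equation}
Indeed, either $\|f-\Sigma(s)\|_2\ge\varrho_n(r,u\kappa(r))$, or $\|f\|_2\le\kappa(s)+O(\varrho_n)$ and (\ref{lip}) applies.

\subsection{A General Lower Bound}

Call a density \emph{regular} if it is strictly positive on $[0,1]$ and has only finitely many nonzero wavelet coefficients.

\begin{lemma}\label{dense}
If $b>2^{J_0t}$, the regular densities $g$ with $\|g\|_{t,2}<b$ are $L^2$-dense in $\Sigma(t,b)$.
\end{lemma}

\begin{proof}
Let $g_0\in\Sigma(t,b)$ and $\varepsilon>0$. It suffices to find a density $g_1$, with uniformly convergent wavelet series, such that $\|g_1-g_0\|_2\le\varepsilon$ and $\|g_1\|_{t,2}\le b+2\varepsilon$. For then $(1-C\varepsilon)K_jg_1+C\varepsilon$ is regular for large $j$, and has norm less than $b$ if $C$ is large enough. If $t>1/2$, take $g_1=g_0$.

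If $t\le1/2$, let $\phi_i$ be the restriction to $[0,1]$ of the convolution of the even $2$-periodic extension of $g_0$ with a smooth even probability kernel of bandwidth $1/i$. These are smooth densities converging to $g_0$ in $L^2$. For $t<1$ the norm $\|\cdot\|_{t,2}$ is equivalent to the Besov norm defined by first differences (Section 4.3 in \cite{GN16}). Reflection and convolution are bounded for the latter, so $A=\sup_i\|\phi_i\|_{t,2}<\infty$.

For fixed $i$ we have $\|Q_l\phi_i\|_2=O(2^{-l})$, so the wavelet series of $\phi_i$ converges uniformly. For fixed $l$ we have $Q_l\phi_i\to Q_lg_0$. We can therefore choose $i_1<i_2<\dots$ and $l_0<l_1<\dots$ inductively so that $\|\phi_{i_m}-g_0\|_2\le\varepsilon$, and $2^{lt}\|Q_l\phi_{i_m}\|_2\le b+\varepsilon$ unless $l_{m-1}<l\le l_m$. The average of $\phi_{i_1},\dots,\phi_{i_m}$ has norm at most $b+\varepsilon+A/m$, and serves as $g_1$ for large $m$.
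\end{proof}

\begin{proposition}\label{lower}
Let $t\ge r$, $b\le B$ and $0<\eta<1$, and let $g\in\Sigma(t,b)$ be regular. Put $\bar\varrho_n=\varrho_n(r,z\|g\|_2)$, $\pi_n=\pi_n(t,b)$ and
$$\mathcal A_n=\big\{f\in\Sigma(r):\|f-g\|_2\le\eta,\ \tau_L(f)\ge(1-\eta)\bar\varrho_n^2\big\}.$$
i) If $C_n$ is honest over $\mathcal A_n$ and has radius $\delta_n$ on $\{g\}$, then $\liminf_n\delta_n/\bar\varrho_n\ge1$.
\newline
ii) If $C_n$ is honest over $\Sigma(t,b)$ and has radius $\delta_n$ on $\Sigma(t,b)$, then $\liminf_n\delta_n/\pi_n\ge1$.
\newline
iii) If $C_n$ is honest over $\mathcal A_n$ and has radius $\delta_n$ on $\Sigma(t,b)$, then $\liminf_n\delta_n^2/(\pi_n^2+\bar\varrho_n^2)\ge1$.
\end{proposition}

The proof perturbs $g$ at random in two bands of frequencies. The high-frequency perturbation is hard enough to detect that $C_n$ must be small, and cover the truth, with probability bounded away from zero. On the other hand, no estimator comes within the stated distance of the truth, except with vanishing probability. For the low frequencies this follows by inserting a cut-off function into the proof of the van Trees inequality \cite{GL95}.

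\begin{proof}
We prove iii), and obtain i) and ii) at the end by dropping one perturbation. If iii) fails, then for some small $\varepsilon<\eta/2$ we have $\delta_n^2\le(1-7\varepsilon)(\pi_n^2+\bar\varrho_n^2)$ along a subsequence, to which we pass.

\medskip
1) \emph{The prior.} Let $2^j\simeq n^{1/(2t+1)}$, and let $a_l^*,w_l$ correspond to $x=z\|g\|_2$. Choose $d$, independent of $n$, so that the low band $|l-j|\le d$ carries a fraction at least $1-\varepsilon$ of the sum (\ref{pi}), and the high band $|l-J|\le d$ carries a fraction at least $1-\varepsilon$ of $\sum_la_l^*$. For large $n$ the low band lies above all levels of $g$ and below $L$, and the high band lies above $L$. Write $\nu=(l,k)$ and $g_\nu=g(x_{lk})$.

Let $q$ be a compactly supported $C^1$ density with second moment at most one and Fisher information $\mathcal I\le1+\varepsilon$; a smoothly truncated and rescaled normal density will do. Take independent variables $\zeta_\nu$ with density $q$ and independent uniform signs $\beta_\nu$, and put
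$$g_\vartheta=g+\sum_{\text{low}}\vartheta_\nu\psi_\nu,\qquad\vartheta_\nu=\varsigma_\nu\zeta_\nu,\qquad\varsigma_\nu^2=(1-\varepsilon)b^22^{-l(2t+1)}g_\nu\simeq\frac1n,$$
$$h_\beta=\sum_{\text{high}}\mu_\nu\beta_\nu\psi_\nu,\qquad\mu_\nu^2=(1-\varepsilon)a_l^*\frac{g_\nu^2}{\sum_{k'}g(x_{lk'})^2}\simeq2^{-J}\varrho_n^2.$$
Both perturbations integrate to zero and tend to zero in supremum norm, uniformly in $\vartheta,\beta$. So for large $n$, $g_\vartheta$ and $f=g_\vartheta+h_\beta$ are densities bounded away from zero. In the high band $a_l(f)=(1-\varepsilon)a_l^*$, so $\|h_\beta\|_2^2\ge(1-2\varepsilon)\bar\varrho_n^2$.

Call $\vartheta$ good if $g_\vartheta\in\Sigma(t,b)$. Since $2^{-l}\sum_kg(x_{lk})\to1$, the law of large numbers shows that $\vartheta$ is good with probability tending to one. For good $\vartheta$ we have $f\in\mathcal A_n$ for every $\beta$. Let $\mathbb P$ be the joint law of $\vartheta,\beta$ and a sample from $f$. Passing to a further subsequence, we may assume that
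$$\frac{n^2}{2\|g\|_2^2}\sum_{|l-J|\le d}2^{-l}(1-\varepsilon)^2(a_l^*)^2\to u^2,\qquad0<u\le(1-\varepsilon)z.$$

\medskip
2) \emph{The set is often small.} Take any sequence of good $\vartheta$. Let $P$ be the law of a sample from $g_\vartheta$, let $\bar P$ be the average over $\beta$ of the laws of a sample from $g_\vartheta+h_\beta$, and let $\Lambda_n=d\bar P/dP$. Define the symmetric matrix $A_{\nu\nu'}=\mu_\nu\mu_{\nu'}\int\psi_\nu\psi_{\nu'}/g_\vartheta$. We have $\int\psi_\nu\psi_{\nu'}/g_\vartheta=1\{\nu=\nu'\}/g_\nu+o(1)$ uniformly, and each row of $A$ has a bounded number of nonzero entries. Hence
$$n\|A\|\le Cn2^{-J}\varrho_n^2\to0,\qquad\frac{n^2}2\mathrm{tr}A^2=(1+o(1))\frac{n^2}2\sum_\nu\frac{\mu_\nu^4}{g_\nu^2}\to u^2.$$
Let $\beta'$ be an independent copy of $\beta$. Since $\cosh y\le e^{y^2/2}$, we may replace first $\beta'$ and then $\beta$ by standard Gaussian vectors in the second inequality below:
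$$E_P\Lambda_n^2=E(1+\beta^TA\beta')^n\le Ee^{n\beta^TA\beta'}\le\det(I-n^2A^2)^{-1/2}\to e^{u^2}.$$

Let $Z=n\sum w_l\hat a_l/(\|g\|_2\sqrt{2W})$, where this sum and $W=\sum w_l^22^l$ run over the high band. As $w_l$ is proportional to $2^{-l}a_l^*$, Lemma \ref{clt} shows that $Z$ converges in law to $N(0,1)$ under $P$ and to $N(u,1)$ under $\bar P$. Put $\Lambda(y)=e^{uy-u^2/2}$ and $\Lambda^M=\min(\Lambda,M)$, and let $G$ be standard normal. Then $E_P\Lambda_n\Lambda^M(Z)\to E\Lambda(G)\Lambda^M(G)$ and $E\Lambda(G)^2=e^{u^2}$, so
$$\limsup_nE_P\big(\Lambda_n-\Lambda^M(Z)\big)^2\le E\big(\Lambda(G)-\Lambda^M(G)\big)^2,$$
which tends to zero as $M\to\infty$. The event $\mathcal E_n=\{|C_n|\le\delta_n\}$ has $P(\mathcal E_n)\ge1-\alpha'$. Since $\Lambda^M$ is nondecreasing,
$$\big(\Lambda^M(Z)-\Lambda^M(z_{\alpha'})\big)\big(1_{\mathcal E_n}-1\{Z\le z_{\alpha'}\}\big)\ge0.$$
Taking $P$-expectations, and letting $n$ and then $M$ tend to infinity, gives
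$$\liminf_n\bar P(\mathcal E_n)\ge E\Lambda(G)1\{G\le z_{\alpha'}\}=\Phi(z_{\alpha'}-u)>\alpha.$$
The sequence of good $\vartheta$ was arbitrary, so the same bound holds for $\mathbb P(\mathcal E_n)$. By honesty over $\mathcal A_n$,
\begin{equation}\label{small}
\liminf_n\mathbb P\{|C_n|\le\delta_n,\ f\in C_n\}>0.
\end{equation}

\medskip
3) \emph{The high band cannot be estimated.} Let $T$ be any estimator, and $T'$ its projection onto the high band. The inequality $\|T'-h_\beta\|_2^2\le(1-\varepsilon)\|h_\beta\|_2^2$ implies $T'\ne0$ and $\langle T',h_\beta\rangle\ge\sqrt\varepsilon\|T'\|_2\|h_\beta\|_2$. Fix $\vartheta$. If the sample were drawn from $g_\vartheta$, independently of $\beta$, then by Hoeffding's inequality this would have probability at most
$$\exp\big(-\varepsilon\|h_\beta\|_2^2/(2\max\mu_\nu^2)\big)\le\exp(-2^J/C).$$
The true joint law of $\beta$ and the sample has a density with respect to this product law, with second moment $E(1+\int h_\beta^2/g_\vartheta)^n\le\exp(Cn\varrho_n^2)\le\exp(C2^{J/2})$. By the Cauchy-Schwarz inequality,
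\begin{equation}\label{high}
\mathbb P\big\{\|T'-h_\beta\|_2^2\le(1-\varepsilon)\|h_\beta\|_2^2\big\}\to0.
\end{equation}

\medskip
4) \emph{The low band.} Now let $\nu$ range over the low band, and write $|\cdot|$ for the Euclidean norm. Put
$$c_\nu=\big(\mathcal I/\varsigma_\nu^2+n/g_\nu\big)^{-1}\simeq1/n,\qquad c=\mathrm{diag}(c_\nu),\qquad D=\sum_\nu c_\nu\simeq2^j/n.$$
Each $c_\nu$ equals $g_\nu$ times a function of $l$. Summing over $k$ gives $D\ge(1-4\varepsilon)\pi_n^2$ for large $n$. The gradient in $\vartheta$ of the logarithm of the joint density of $\vartheta$ and the sample, given $\beta$, is $\dot\ell=\dot\ell_0+\dot\ell_1$, where
$$\dot\ell_{0,\nu}=\frac{q'(\zeta_\nu)}{\varsigma_\nu q(\zeta_\nu)},\qquad\dot\ell_1=\sum_{i=1}^ny_i,\qquad y_{i,\nu}=\frac{\psi_\nu(X_i)}{f(X_i)}.$$
We claim that
\begin{equation}\label{score}
E\big||c\dot\ell|^2-D\big|=o(D).
\end{equation}
The term $|c\dot\ell_0|^2$ is a sum of i.i.d.\ integrable variables with comparable weights. By the law of large numbers it is within $o(D)$, in $L^1$, of $\sum_\nu c_\nu^2\mathcal I/\varsigma_\nu^2$. Given $f$, the $y_i$ are i.i.d.\ and centred, with $|y_i|^2\le C2^j$. Their covariance matrix $\Gamma_{\nu\nu'}=\int\psi_\nu\psi_{\nu'}/f$ satisfies $\|\Gamma\|\le C$ and $\Gamma_{\nu\nu}=1/g_\nu+o(1)$. Hence $|c\dot\ell_1|^2$ has conditional mean $\sum_\nu c_\nu^2n/g_\nu+o(D)$, and conditional variance at most
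$$nE|cy_1|^4+2n^2\,\mathrm{tr}(c\Gamma c)^2\le C\big(2^{2j}/n^3+2^j/n^2\big)=o(D^2).$$
Finally, $E\langle c\dot\ell_0,c\dot\ell_1\rangle^2\le CnE|c^2\dot\ell_0|^2\le C2^j/n^2=o(D^2)$. The two means add up to $D+o(D)$, which proves (\ref{score}).

Let $e_\nu=\langle T,\psi_\nu\rangle-\vartheta_\nu$. Choose a $C^1$ function $\varphi$ with values in $[0,1]$, equal to one on $[0,1-2\varepsilon]$ and to zero on $[1-\varepsilon,\infty)$, and put $\chi=\varphi(|e|^2/D)$. Integration by parts in $\vartheta_\nu$ gives
$$E\chi e_\nu\dot\ell_\nu=E\big[\chi+2\varphi'(|e|^2/D)e_\nu^2/D\big].$$
Multiply by $c_\nu$ and sum over $\nu$. Using $\max_\nu c_\nu=o(D)$ and (\ref{score}), we find
$$DE\chi+o(D)=E\chi\langle e,c\dot\ell\rangle\le\sqrt{(1-\varepsilon)D}\;E\chi|c\dot\ell|\le\sqrt{1-\varepsilon}\,DE\chi+o(D).$$
Therefore $E\chi\to0$, and
\begin{equation}\label{low}
\mathbb P\{|e|^2\le(1-2\varepsilon)D\}\to0.
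\end{equation}

\medskip
5) \emph{Conclusion.} By (\ref{high}), (\ref{low}) and orthogonality, every estimator $T$ satisfies $\|T-f\|_2^2\ge(1-6\varepsilon)(\pi_n^2+\bar\varrho_n^2)$ with $\mathbb P$-probability tending to one. Taking for $T$ the centre of a ball of radius $|C_n|+1/n$ containing $C_n$ contradicts (\ref{small}). This proves iii).

For i), set $\vartheta=0$ and omit Step 4. For ii), set $h_\beta=0$ and omit Steps 2 and 3; then (\ref{small}) holds because its left side is at least $1-\alpha-\alpha'$.
\end{proof}

For any $s>r$ and $f\in\mathcal A_n$ we have, for large $n$,
\begin{equation}\label{inside}
\|f-\Sigma(s)\|_2\ge\sqrt{\tau_L(f)}-C2^{-sL}\ge(1-\eta)\bar\varrho_n,
\end{equation}
since $2^{-sL}=o(\varrho_n)$.

\subsection{Proof of Theorem \ref{full}}

\begin{proof}
A) Take $Z_n$ and $\hat\kappa$ from Proposition \ref{tail} with $u=z$. Let $\epsilon_n\to0$ so slowly that Proposition \ref{est} holds for $j=L$ and that, with probability tending to one uniformly, $\varrho_n(r,z\hat\kappa)^2$ and $\varrho_n(r,z\|f\|_2)^2$ agree up to a factor $1+\epsilon_n$. Put
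$$\bar\tau=B^22^{-2rL}/(2^{2r}-1)\simeq(\log n)^{2r}\varrho_n^2,$$
which bounds $\tau_L$ on $\Sigma(r)$. For a positive sequence $\iota_n\to0$, let $C_n$ be the ball with centre $\hat f_L$ and squared radius
$$(1+\epsilon_n)\big(\hat{\mathcal R}_L+\varrho_n(r,z\hat\kappa)^2\big)+\Delta_L+\bar\tau\,1\{Z_n>z_{\alpha'}+\iota_n\}.$$

We have $\|\hat f_L-f\|_2^2=\|\hat f_L-K_Lf\|_2^2+\tau_L(f)$. If $\tau_L(f)\le\varrho_n(r,z\|f\|_2)^2$, then $f\in C_n$ with probability $1-o(1)$, by Proposition \ref{est}. Otherwise, by Proposition \ref{tail}ii), the indicator vanishes with probability at most $\Phi(z_{\alpha'}-z)+o(1)=\alpha+o(1)$. So $C_n$ is honest.

Now let $f\in\Sigma(t,b)$. By Proposition \ref{est}, the terms other than the last obey the required bound with probability $1-o(1)$, after enlarging the sequence $\epsilon_n$ in the statement. If $t\le3r/2$, then $\bar\tau=o(\pi_n(t,b)^2)$ uniformly, and the last term is negligible. If $t>3r/2$, then $\tau_L(f)\le C2^{-3rL}=o(\varrho_n^2)$. By Proposition \ref{tail}i), the last term is then nonzero with probability at most $1-\Phi(z_{\alpha'}+\iota_n)+o(1)$. These $o(1)$ terms do not depend on $\iota_n$. If $\iota_n\to0$ slowly enough, the total probability is at most $\alpha'$ for all large $n$.

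B) Apply Proposition \ref{lower}iii) to regular densities $g\in\Sigma(t,b)$ with $\|g\|_2$ arbitrarily close to $\kappa(t,b)$, which exist by Lemma \ref{dense}, and use (\ref{lip}).
\end{proof}

\subsection{Proof of Theorem \ref{sep}}

\begin{proof}
A) Since $s>2r$, we have $\pi_n(s)^2+\Delta_L=o(\varrho_n^2)$. Choose $\gamma=\gamma_n\to0$ with $\gamma_n\ge\eta_n$ and $\pi_n(s)^2+\Delta_L=o(\gamma_n\varrho_n^2)$. Let $\Psi_n$ be the test (\ref{psi}) with $u=z$ and $c=z_{\alpha'}+\iota_n$, where $\iota_n\to0$ slowly. With the balls from (\ref{ball}), put
$$C_n=\begin{cases}\mathcal B_n(s)&\text{if }\Psi_n=0,\\ \mathcal B_n(r)&\text{if }\Psi_n=1.\end{cases}$$
If $f\in\Sigma(s)$, both balls contain $f$ with probability $1-o(1)$, and $\Pr_f\{\Psi_n=1\}\le\alpha'$ for large $n$ by Proposition \ref{test}i). For the other densities in the model, $\mathcal B_n(r)$ contains $f$ with probability $1-o(1)$, and $\Pr_f\{\Psi_n=0\}\le\alpha+o(1)$ by Proposition \ref{test}ii).

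B) By Lemma \ref{dense}, choose a regular $g\in\Sigma(s)$ close to $g_0$. By (\ref{inside}) and (\ref{lip}), the set $\mathcal A_n$, formed with a sufficiently small constant in place of $\eta$, lies in the given model for large $n$. Apply Proposition \ref{lower}i) and let $g\to g_0$.
\end{proof}

\subsection{Proof of Theorem \ref{fix} and Corollary \ref{jump}}

\begin{proof}
A) Suppose $\alpha+\alpha'\ge1$. By compactness of $\Sigma(r)$, the fractional part of $nX_1$ converges in law to the uniform distribution, uniformly in $f\in\Sigma(r)$. Let $C_n$ be a single point if this fractional part is at most $1-\alpha'+\iota_n$, where $\iota_n\to0$ slowly, and let $C_n=\Sigma(r)$ otherwise. For large $n$ we have $|C_n|=0$ with probability at least $1-\alpha'$, and the coverage is at least $\alpha'-o(1)\ge1-\alpha-o(1)$.

If $\alpha+\alpha'<1$ and $s\le2r$, then $\varrho_n=O(n^{-s/(2s+1)})$, and the ball of Theorem \ref{full}A is honest and adaptive.

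B) Write $\rho_n^*=\varrho_n(r,z\kappa(s))$. If $\liminf_n\rho_n/\rho_n^*\ge1$, then by (\ref{local}) the model $\mathcal P_n$ lies in that of Theorem \ref{sep}A for some $\eta_n\to0$. This proves sufficiency.

Conversely, suppose that $\rho_n/\rho_n^*$ has a limit less than one along a subsequence. Choose $g_0\in\Sigma(s)$ with $\|g_0\|_2=\kappa(s)$. For small $\eta$, by (\ref{lip}), the model of Theorem \ref{sep}B eventually lies in $\tilde\Sigma(r,\rho_n)$ along this subsequence. There the radius on $\Sigma(s)$ of any honest set is at least $(1-o(1))\rho_n^*$. As $n^{-s/(2s+1)}=o(\rho_n^*)$, no honest set is adaptive.

In Corollary \ref{jump}i), the upper bound is Theorem \ref{sep}A and the lower bound is Proposition \ref{lower}ii) with $g=1$. In ii), the upper bound is Theorem \ref{full}A, and the lower bound has just been proved.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}

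\begin{proof}
A) We iterate the tests as in \cite{BN13}. Choose $c_m<u_m-z_\alpha$, and then small constants $\gamma,\alpha_0>0$, so that
$$\sum_{m<N}(1-\Phi(c_m))+N\alpha_0<\alpha',\qquad\Phi(c_m-u_m+C\sqrt\gamma)+N\alpha_0<\alpha\quad(m<N).$$
Let $\Psi^{(m)}$ be the test (\ref{psi}), with statistics $Z^{(m)}$ and $V^{(m)}$, for $(r,s,u,c)=(s_m,s_{m+1},u_m,c_m)$. Let $\hat m$ be the first $m$ with $\Psi^{(m)}=1$, or $N$ if there is none. Let $C^{(m)}$ be the ball of Theorem \ref{full}A for $r=s_m$, with both levels equal to $\alpha_0$. Put
$$C_n=C^{(\hat m)}\cap\mathcal B_n(s_{\hat m}).$$

Suppose $f$ belongs to the $m$-th set in the union defining $\mathcal P_n(u)$, or that $m=N$ and $f\in\Sigma(s_N)$. All the sets $C^{(i)}\cap\mathcal B_n(s_i)$, $i\le m$, contain $f$ with probability at least $1-N\alpha_0-o(1)$. If $m<N$, then by (\ref{local}) and Proposition \ref{test}ii),
$$\Pr_f\{\hat m>m\}\le\Phi(c_m-u_m+C\sqrt\gamma)+o(1).$$
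So $C_n$ is honest.

Now let $f\in\Sigma(t)$, and let $m\le N$ be the largest index with $s_m\le t$, so that $t\le2s_m$. By Proposition \ref{test}i) and Theorem \ref{full}A, for large $n$ the following hold together with probability at least $1-\alpha'$:
$$Z^{(i)}\le c_i,\quad V^{(i)}\le C\pi_n(t)^2+o\big(\varrho_n(s_i,1)^2\big)\quad(i<m),$$
$$|C^{(i)}|\le C\big(\pi_n(t)+\varrho_n(s_i,1)\big)\quad(i\le m).$$
If $\hat m>m$, then $s_{\hat m}>t$ and $|\mathcal B_n(s_{\hat m})|\le C\pi_n(t)$. If $\hat m=m$, then $\varrho_n(s_m,1)\le C\pi_n(t)$, because $t\le2s_m$. If $\hat m=i<m$, then $V^{(i)}>\gamma\varrho_n(s_i,1)^2$, which forces $\varrho_n(s_i,1)\le C\gamma^{-1/2}\pi_n(t)$. In each case $|C_n|\le Mn^{-t/(2t+1)}$, with $M$ independent of $t$.

B) Suppose $\Phi(z_\alpha-u_m)>\alpha'$, that is, $u_m<z$. By Lemma \ref{dense} there is a regular $g$ with $\|g\|_{s_{m+1},2}<B$ and $z\|g\|_2>u_m\kappa(s_{m+1})$. As $g$ has a finite expansion, it lies in $\Sigma(t)$ for some $t\in(s_{m+1},R]$. It also lies in $\mathcal P_n(u)$ for large $n$, because the balls $\Sigma(s_i)$ are closed and the separations tend to zero. An adaptive set thus has radius $Mn^{-t/(2t+1)}=o(\varrho_n(s_m,1))$ on $\{g\}$.

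Form $\mathcal A_n$ with $r=s_m$ and a small $\eta$. By (\ref{inside}) and (\ref{lip}), $\mathcal A_n\subset\mathcal P_n(u)$ for large $n$. By Proposition \ref{lower}i), the set cannot be honest.
\end{proof}

\end{document}
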